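# Inference for Experiments with Overlapping Interaction Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many experiments place individuals at random in a structure that determines who interacts with whom, such as overlapping groups, a network, or a schedule of repeated meetings. We prove one central limit theorem for all such designs, which also covers complete and stratified randomization under network interference. Let $K$ be the largest total weight of the outcomes that one position can affect, $r$ the largest number of positions on which one outcome depends, and $\sigma$ the standard deviation of the estimator. Normality holds whenever $K\log(2r)/\sigma\to0$. Nothing is assumed about the sampling fraction, the form of the interference, or the sparsity of a dependency graph. The condition is best possible up to the logarithm, and a second bound removes the logarithm when the variance has its largest possible order. We also give conditions under which clustering on shared inputs is conservative in a finite population. For $T$ rounds of regrouping $N$ subjects into groups of size $M$, we show that the minimax risk has order $\min(1,M^T/N)$.

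**Keywords:** *Design-Based Inference, Interference, Overlapping Groups, Combinatorial Central Limit Theorem, Cluster-Robust Inference, Random Rematching*

## 1 Introduction

Experimenters often assign individuals at random to places in a social structure. Sacerdote (2001) studies students assigned to dormitory rooms, where they meet both roommates and neighbors. Centola (2010) assigns participants to the nodes of an online network. In the "strangers" protocol of laboratory economics (Andreoni 1988), subjects are regrouped after every round and carry their experience into the next group. In each case an outcome may depend on the identities of many other subjects, and the sets of subjects that matter for different outcomes overlap.

Fu, Samii and Wang (2026) analyze the simplest design of this kind, in which disjoint groups of bounded size meet once. They establish normality and justify cluster-robust standard errors when the $N$ subjects are sampled from a population of size $n\gg N^2$. The lesson they draw is that clustering should follow the inputs of the potential outcomes. This raises two questions. Is the estimator still normal when the inputs overlap, perhaps so much that all outcomes are linked? And does clustering on inputs give valid intervals when the subjects are the whole population?

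Existing limit theorems give partial answers. The usual tool under interference is a dependency graph, which joins two outcomes if they share an input (Janson 1988; Chen and Shao 2004; Aronow and Samii 2017; Janisch 2026). For an estimator with variance of order $1/N$, this tool needs the graph to have degree $o(\sqrt N)$. On a network of degree $k$ with few short cycles, that means $k=o(N^{1/4})$. Under a random permutation even outcomes without a shared input are dependent. He and Tchetgen Tchetgen (2026) overcome this for complete randomization of treatments, under restrictions on neighborhood sizes. Li et al. (2019) treat disjoint random groups in which peers matter only through a discrete attribute. The combinatorial central limit theorem (Hoeffding 1951; Bolthausen 1984) and its extensions (Barbour and Eagleson 1986; Féray 2018; Dodos and Tyros 2023) are suited to summands that involve a fixed number of positions.

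Our main result is that the degree of the dependency graph need not be controlled at all. It suffices that the total weight of the outcomes affected by any one position be smaller than the standard deviation by a logarithmic factor. In the network example this permits $k=o(\sqrt N/\log N)$, while normality can fail at $k\asymp\sqrt N$. If the variance has its largest possible order, $k/N$, then $k=o(N)$ suffices. Sums in which each independent input affects few terms are called read-$k$ sums, and tail bounds for them are known (Finner 1992; Gavinsky et al. 2015). We know of no published central limit theorem under our condition, even for independent inputs.

We then show that the variance estimator which clusters on shared inputs is asymptotically conservative, with an excess that generalizes Neyman's effect heterogeneity term. Finally, we determine how many rounds of regrouping an experiment can support, which bears on the debate over session effects (Fréchette 2012).

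Section 2 describes the designs and Section 3 the estimators. Section 4 states the main theorems and outlines the argument. Section 5 treats repeated regrouping, and Section 6 concludes. All proofs are in the Appendix.

## 2 Inferential settings

### 2.1 Experimental designs

There are $n$ units and $n$ *positions*. Both are divided into strata, and stratum $h$ has $n_h$ of each. A *placement* $\pi$ assigns a unit $\pi(l)$ to each position $l$. It is a uniformly random bijection within each stratum, independently across strata.

Treatments and the interaction structure are attached to positions and are fixed before $\pi$ is drawn. Some positions may be idle, and their occupants are the unsampled units. Every sampling fraction is therefore allowed, including one.

### 2.2 Potential outcomes

We study statistics of the form $S=\sum_v X_v$, where $v$ runs over a finite set.

**Assumption 1.** *For each $v$ there are a fixed set of positions $\mathcal A_v$ and a number $w_v>0$ such that $X_v$ is a function of $(\pi(l))_{l\in\mathcal A_v}$ and $|X_v|\le w_v$.*

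We call $\mathcal A_v$ the *input set* of $v$. The dependence on the identities and arrangement of its occupants is unrestricted. Define
$$
K=\max_l\sum_{v:\,l\in\mathcal A_v}w_v,\qquad r=\max_v|\mathcal A_v|,\qquad \nu=\sum_v\frac{\operatorname{Var}X_v}{w_v},\qquad \sigma^2=\operatorname{Var}S .
$$
Note that $\nu\le\sum_v w_v$. We assume $\sigma>0$.

### 2.3 Illustrations

*Groups.* With one stratum and with $\mathcal A_v$ the group containing position $v$, we recover random group formation. A subject may also belong to several groups. Suppose one outcome in $[0,1]$ is recorded for each group, and each position belongs to two groups. Then $K=2$ for the sum of the outcomes, even if every two groups share a member.

*Networks and seating plans.* Positions are nodes or seats, and $\mathcal A_v$ is a neighborhood of $v$.

*Treatments on an existing network.* Let the positions be the individuals and let the "units" be treatment tickets. This gives complete, stratified and paired randomization. Strata with a single active position give Bernoulli randomization with rational probabilities. Horvitz–Thompson estimators satisfy Assumption 1, with the inverse probabilities included in $w_v$.

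## 3 Estimands and estimators

For estimation we take a single stratum with $N\le n$ active positions. Each active position $v$ has an input set $\mathcal A_v\ni v$ of active positions and an outcome $Y_v\in[0,1]$.

An *exposure class* $\mathcal C_z$ is a set of positions whose surroundings have the same shape and treatment. Formally, the inputs of each $v\in\mathcal C_z$ can be listed as $v,l_2,\dots,l_a$ so that
$$
Y_v=Y_{\pi(v)}\bigl(z;\pi(l_2),\dots,\pi(l_a)\bigr)
$$
for one table of potential outcomes. Then $EY_v=\mu(z)$, the average of that table over all $a$-tuples of distinct units. Fix $\eta>0$, disjoint classes of size at least $\eta N$, and coefficients $|\phi_z|\le1$. The estimand and its unbiased estimator are
$$
\tau=\sum_z\phi_z\mu(z),\qquad \hat\tau=\sum_z\phi_z\bar Y_z=\sum_v c_vY_v .
$$
Here $\bar Y_z$ is the mean outcome in $\mathcal C_z$, and $c_v=\phi_z/|\mathcal C_z|$ for $v\in\mathcal C_z$. Outside the classes $c_v=0$. For disjoint groups, this includes the population average marginalized effect of Fu, Samii and Wang (2026).

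**Variance estimator.** Let $\sim$ be a fixed symmetric relation on the active positions such that $u\sim v$ whenever $\mathcal A_u\cap\mathcal A_v\ne\emptyset$. It may contain further pairs, so the analyst need only know supersets of the input sets. With $z(v)$ the class of $v$, put
$$
\hat V=\sum_{u\sim v}c_uc_v\,(Y_u-\bar Y_{z(u)})(Y_v-\bar Y_{z(v)}),
$$
where the sum is over ordered pairs and includes $u=v$. For disjoint groups this is the unadjusted cluster-robust estimator. In general it has the form of a network HAC estimator (Leung 2022). Write
$$
k=\max_l\#\{v:l\in\mathcal A_v\},\qquad d=\max_u\#\{v:v\sim u\}.
$$
Then $k,r\le d$. The statistic $S=\hat\tau$ satisfies Assumption 1 with $w_v=1/(\eta N)$, $K=k/(\eta N)$ and $\nu\le1/\eta$.

## 4 Theory

Theorem 1 applies to every design of Section 2. Theorem 2 concerns the estimators of Section 3.

**Theorem 1 (Asymptotic normality).** *There is an absolute constant $C$ such that, under Assumption 1,*
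$$
\sup_x\left|P\!\left(\frac{S-ES}{\sigma}\le x\right)-\Phi(x)\right|
\le C\min\left\{\frac{K\log(2r)}{\sigma},\ \frac{K^3\nu}{\sigma^4}\right\}^{1/5}.
$$
*Moreover, $\sigma^2\le2K\nu$.*

**Theorem 2 (Variance estimation).** *In the setting of Section 3, let $\sigma^2=\operatorname{Var}\hat\tau$ and suppose $r\le n/4$. Define*
$$
\delta_i=\sum_vc_v|\mathcal A_v|\Bigl(E[Y_v\mid i\in\pi(\mathcal A_v)]-E[Y_v\mid i\notin\pi(\mathcal A_v)]\Bigr),\qquad
\Lambda=\frac{n-1}{n^3}\sum_i\delta_i^2 .
$$
*Then, for a constant $C_\eta$ depending only on $\eta$,*
$$
E\bigl|\hat V-\sigma^2-\Lambda\bigr|\le C_\eta\frac{k\sqrt d}{N^{3/2}},\qquad 0\le\Lambda\le C_\eta\frac kn .
$$

The number $\delta_i$ combines unit $i$'s own response with its effect on others. For a two-arm comparison without interference, $\Lambda=\sum_i(\tau_i-\tau)^2/\{n(n-1)\}$, where $\tau_i$ is the unit's treatment effect. This is Neyman's term. He and Tchetgen Tchetgen (2026) obtain a related excess term for completely randomized treatments.

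**Corollary 1 (Confidence intervals).** *If $k\sqrt d/(N^{3/2}\sigma^2)\to0$, then the interval $\hat\tau\pm \Phi^{-1}(1-\alpha/2)\sqrt{\max(\hat V,0)}$ has asymptotic coverage at least $1-\alpha$. The coverage tends to $1-\alpha$ if also $k/(n\sigma^2)\to0$.*

For bounded groups with $N\sigma^2$ bounded below, cluster-robust intervals are thus valid for every $n\ge N$ and exact when $N/n\to0$. Table 1 records two broader regimes. Its second row is the largest order that $\sigma^2$ can have.

| Variance | $\hat\tau$ is normal if | Normality can fail at | The interval is valid if |
|---|---|---|---|
| $\sigma^2\ge c/N$ | $k=o(\sqrt N/\log 2r)$ | $k\asymp\sqrt N$ | $k^2d=o(N)$ |
| $\sigma^2\ge ck/N$ | $k=o(N)$ | $k\asymp N$ | $d=o(N)$ |

*Table 1: Consequences of the two theorems, for a fixed $c>0$.*

To obtain the failures, set all control outcomes to zero. Let each treated outcome equal a balanced binary attribute of the occupant of one designated partner position. If $\sqrt N$ positions share a partner and the other partners are distinct, the limit is a normal variable plus an independent two-point variable. If there are only boundedly many partners, $\hat\tau$ takes boundedly many values.

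### 4.1 Sketch of the argument

*Step 1: reveal positions in random order.* This gives a martingale whose increments are at most $4K$. Normality follows once its quadratic variation $Q$ is shown to concentrate.

*Step 2: compare two positions.* Placing a unit changes the pool available to everyone, so a single increment involves all outcomes. The difference between placing that unit at $l$ and at $l'$, however, involves only outcomes with input $l$ or $l'$. The conditional variance of an increment is a sum of squares of such differences.

*Step 3: apply this to products.* The fluctuations of $Q$ are governed by the square of the centered statistic. Inclusion–exclusion over its two factors gives $\operatorname{Var}Q\le CK^3\nu$.

*Step 4: use positivity.* To eliminate $\nu$, we tilt the design and follow the variance of $S$ along the tilt. Its second derivative has a bound that involves only $K$ and the variance itself. A nonnegative function with a small second derivative has a small first derivative, as in Glaeser (1963). Hence each revelation changes the conditional variance only a little.

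*Step 5: count scales.* Little variance remains once the fraction of unrevealed positions is well below $1/r$. Only $O(\log 2r)$ halvings of that fraction contribute, which accounts for the logarithm.

## 5 Application: repeated regrouping

Suppose subjects stay in one of two arms for $T$ rounds, and in every round each arm is split into groups of size $M\ge2$. The *history* of unit $i$ is defined recursively. It starts as $H_0(i)=i$, and $H_t(i)$ consists of $H_{t-1}(i)$ together with the histories $H_{t-1}(i')$ of its round-$t$ partners. The final outcome $Y_i(z,H_T(i))\in[0,1]$ is an arbitrary function of the arm and the history. This allows unrestricted contagion.

A history is a tree with $M^T$ leaves. Call it *simple* if the leaves are distinct units, as they would be if partners came from an unlimited pool. Let $\tau_T$ be the average of $Y_i(1,H)-Y_i(0,H)$ over all simple histories that can be formed from the population. For $T=1$ this is the marginalized effect for disjoint groups.

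Fix a schedule of meetings among positions. The input set of $v$ consists of the leaves of its history, and the positions with simple histories form one exposure class in each arm. We compare two schedules:

- The *block schedule* divides each arm into as many copies of $\{1,\dots,M\}^T$ as fit. In round $t$, strings that differ only in digit $t$ meet.
- The *strangers schedule* partitions each arm of size $N/2$ uniformly at random, independently in each round.

**Theorem 3 (Number of rounds).** *There are absolute constants $c,C,n_0>0$ such that the following hold for $n\ge\max(n_0,N,2M^T)$.*

*(a) Consider any design, possibly adaptive, that takes at most $N$ units through the $T$ rounds once each. Every estimator of $\tau_T$ has worst-case mean squared error at least $c\min(1,M^T/N)$. If $N\ge2M^T$, the block schedule has $k=d=M^T$, and $\hat\tau$ has mean squared error at most $CM^T/N$.*

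*(b) The strangers schedule has $k\le M^T$ and $d\le M^{2T-1}$. If $M^{2T-1}/N\to0$, the fraction of simple histories tends to one in probability, so Section 4 applies conditionally on the schedule. If $T\ge2$ and $M^{2T-1}\ge8N\log N$, no estimator of $\tau_T$ is uniformly consistent under this schedule.*

For fixed $M$, the best design therefore supports about $\log_MN$ rounds, and uniform rematching supports about half as many. Between these thresholds, Theorem 1 still applies to the difference between the two arm means, centered at its expectation given the schedule.

## 6 Conclusion

In permutation designs, normality under arbitrary interference follows from a bound on how much any one position can affect. Groups need not be small or disjoint, and the subjects need not be a small part of the population. When the overlap relation is sparse enough, clustering on shared inputs also gives valid intervals.

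Some questions remain. We do not know whether the factor $\log(2r)$ can always be removed, and we have not optimized the exponent $1/5$. Variance estimation requires more than normality does, since $\hat V$ is uninformative when every pair of outcomes shares an input. Finally, our input sets are fixed before placement. This excludes outcomes that depend both on assigned partners and on the assignments of pre-existing friends.

## A Appendix

Throughout, $C$ denotes an absolute constant that may change from line to line. Besides Doob's maximal inequality, we use two results on martingale differences $D_j$ with respect to a filtration $(\mathcal F_j)$.

- Burkholder (1973): $E(\sum D_j)^4\le C\,E(\sum D_j^2)^2$.
- Heyde and Brown (1970): if $\sum ED_j^2=1$, the Kolmogorov distance from $\sum D_j$ to the standard normal law is at most
$$
C\Bigl\{\sum ED_j^4+E\Bigl(\sum E[D_j^2\mid\mathcal F_{j-1}]-1\Bigr)^2\Bigr\}^{1/5}.
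$$

### A.1 Set up

List the positions in a uniformly random order, independent of $\pi$. Let $\mathcal F_j$ record the first $j$ positions and their occupants. Write $E_j=E[\,\cdot\mid\mathcal F_j]$ and $\Delta_jf=E_{j+1}f-E_jf$ for $0\le j<n$. Given $\mathcal F_j$, the remaining *free* positions are filled by a design of the type in Section 2.1. When working at time $j$, we treat $\mathcal F_j$-measurable quantities as constants.

A *pair* $e$ consists of two positions $l<l'$ in the same stratum. For a function $f$ of $\pi$, let $f^e$ be its value after the two occupants are exchanged. Put $\mathcal V_e=\{v:\mathcal A_v\cap e\ne\emptyset\}$, so that
$$
\sum_{v\in\mathcal V_e}w_v\le2K. \tag{1}
$$

Fix $j$. For a free position $l$ and an unplaced unit $i$ of the same stratum, let $a_f(l,i)=E_j[f\mid\pi(l)=i]-E_jf$. This is the value of $\Delta_jf$ when $(l,i)$ is revealed next. For a free pair, define
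$$
\partial_ef(i)=a_f(l,i)-a_f(l',i)=E_j[f-f^e\mid\pi(l)=i]. \tag{2}
$$
In particular, $\partial_ef=0$ if $f$ depends on neither position of $e$.

Unit $i$ is equally likely to occupy each free position of its stratum, so $\sum_la_f(l,i)=0$. Let $m_e$ be the number of free positions in the stratum of $e$. For centered vectors of length $m$ we have $\sum_{l<l'}(a_l-a_{l'})(b_l-b_{l'})=m\sum_la_lb_l$. Therefore
$$
\mathcal E_j(f,g):=E_j[\Delta_jf\,\Delta_jg]=\frac1{n-j}\sum_{e\text{ free}}\frac1{m_e^2}\sum_i\partial_ef(i)\,\partial_eg(i). \tag{3}
$$
Write $\mathcal E_j(f)=\mathcal E_j(f,f)$, so that $\operatorname{Var}f=E\sum_j\mathcal E_j(f)$.

Also, $a_f(l,i)$ is the average of $a_f(l,i)-a_f(l',i)$ over the free $l'$ in the stratum. By (1), (2) and Jensen's inequality,
$$
|\Delta_jS|\le4K,\qquad \sum_v\frac{(\Delta_jX_v)^2}{w_v}\le8K. \tag{4}
$$

**Lemma 1 (Sums and quadratic forms).** *Let each $f_v$ be a function of the occupants of $\mathcal A_v$, and let $B$ be a symmetric matrix. Then*
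$$
\operatorname{Var}\Bigl(\sum_vf_v\Bigr)\le2K\sum_v\frac{\operatorname{Var}f_v}{w_v}, \tag{5}
$$
$$
\mathcal E_j\Bigl(\sum_{u,v}B_{uv}f_uf_v\Bigr)\le16K\sum_u\frac{\mathcal E_j\bigl(f_u\sum_vB_{uv}f_v\bigr)}{w_u}+8K^2\sum_{u,v}\frac{B_{uv}^2\,\mathcal E_j(f_uf_v)}{w_uw_v}. \tag{6}
$$

*Proof.* Only indices in $\mathcal V_e$ contribute to $\partial_e\sum_vf_v$. By (1) and Cauchy–Schwarz, its square is at most $2K\sum_v(\partial_ef_v)^2/w_v$. Inserting this in (3), summing over $j$ and taking expectations gives (5).

Likewise, $\partial_e(f_uf_v)=0$ unless $u$ or $v$ lies in $\mathcal V_e$. Inclusion–exclusion gives
$$
\partial_e\sum_{u,v}B_{uv}f_uf_v=2\sum_{u\in\mathcal V_e}\partial_e\Bigl(f_u\sum_vB_{uv}f_v\Bigr)-\sum_{u,v\in\mathcal V_e}B_{uv}\,\partial_e(f_uf_v).
$$
Use $(x-y)^2\le2x^2+2y^2$, and apply Cauchy–Schwarz with weights $w_u$ and $w_uw_v$ to the two sums. Then (1) and (3) give (6). ∎

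Inequality (5) gives $\sigma^2\le2K\nu$. It is a variance form of the Brascamp–Lieb inequalities for permutations (Carlen, Lieb and Loss 2006; Barthe et al. 2011).

Define $Q(f,g)=\sum_j\Delta_jf\,\Delta_jg$ and $Q=Q(S,S)$, so that $EQ=\sigma^2$. Put $\tilde f_j=f-E_jf$. By orthogonality of martingale increments, $Q(f,g)-\sum_{s<j}\Delta_sf\,\Delta_sg$ and $\tilde f_j\tilde g_j$ have the same conditional expectation given $\mathcal F_{j+1}$. Hence $\Delta_jQ(f,g)=\Delta_j(\tilde f_j\tilde g_j)$, and
$$
\operatorname{Var}Q(f,g)=E\sum_j\mathcal E_j(\tilde f_j\tilde g_j). \tag{7}
$$

### A.2 A bound without a logarithm

**Lemma 2.** $\operatorname{Var}Q\le CK^3\nu$.

*Proof.* We first show that, for every function $g$ of $\pi$,
$$
\sum_u\frac{E\,Q(X_u,g)^2}{w_u}\le32K\operatorname{Var}g. \tag{8}
$$
Let $P_u=\sum_j\mathcal E_j(X_u,g)$. The difference $Q(X_u,g)-P_u$ is a sum of martingale differences, so (4) gives
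$$
\sum_u\frac{E(Q(X_u,g)-P_u)^2}{w_u}\le E\sum_j(\Delta_jg)^2\sum_u\frac{(\Delta_jX_u)^2}{w_u}\le8K\operatorname{Var}g .
$$

We bound $P_u$ by the standard martingale embedding argument (see Garsia 1973). Fix $u$ and let $\alpha_j^2=\mathcal E_j(X_u)$. Let $\beta_j^2$ be the part of $\mathcal E_j(g)$ in (3) contributed by pairs with $u\in\mathcal V_e$. Take $\alpha_j,\beta_j\ge0$. Both are $\mathcal F_j$-measurable, and $|P_u|\le Z:=\sum_j\alpha_j\beta_j$.

Put $Z_j^*=\max_{s\le j}(E_sZ)^2$ and $Z_{-1}^*=0$. Since $E_s\sum_{j\ge s}\alpha_j^2=\operatorname{Var}(X_u\mid\mathcal F_s)\le w_u^2$, Doob's inequality gives
$$
E\sum_jZ_j^*\alpha_j^2=E\sum_s(Z_s^*-Z_{s-1}^*)\,E_s\sum_{j\ge s}\alpha_j^2\le4w_u^2\,EZ^2 .
$$
Consequently
$$
EZ^2=E\sum_j(E_jZ)\alpha_j\beta_j\le2w_u(EZ^2)^{1/2}\Bigl(E\sum_j\beta_j^2\Bigr)^{1/2}.
$$
Thus $EP_u^2\le4w_u^2E\sum_j\beta_j^2$. By (1), $\sum_uEP_u^2/w_u\le8K\operatorname{Var}g$. This proves (8).

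At each time $j$, apply (6) with $B_{uv}=1$ and $f_v=X_v-E_jX_v$. By (7),
$$
\operatorname{Var}Q\le16K\sum_u\frac{\operatorname{Var}Q(X_u,S)}{w_u}+8K^2\sum_{u,v}\frac{\operatorname{Var}Q(X_u,X_v)}{w_uw_v}.
$$
By (8) with $g=S$ and $g=X_v$, the right side is at most $512K^2\sigma^2+256K^3\nu$. Finally, use $\sigma^2\le2K\nu$. ∎

### A.3 A bound without the number of outcomes

We start with independent signs.

**Lemma 3.** *Let $(\xi_e)$ be a finite family of independent uniform signs. Let $G=\sum_vg_v$, where $g_v$ depends on $(\xi_e)_{e\in B_v}$, $|g_v|\le w_v$, and $\sum_{v:e\in B_v}w_v\le K$ for every $e$. Put $s^2=\operatorname{Var}G$. Then, for every vector $\theta$,*
$$
\Bigl(E\Bigl[(G-EG)^2\sum_e\theta_e\xi_e\Bigr]\Bigr)^2\le C|\theta|^2\,(Ks^3+K^2s^2).
$$

*Proof.* Assume $|\theta|=1$. Take an independent copy $\xi'$, and put $F_v=g_v(\xi)-g_v(\xi')$ and $F=\sum_vF_v$. For real $t$, let $E^t$ denote expectation under the law with density proportional to $\exp\{t\sum_e\theta_e(\xi_e+\xi_e')\}$. Define $\psi(t)=E^tF^2\ge0$. Then
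$$
\psi(0)=2s^2,\qquad \psi'(0)=2E\Bigl[(G-EG)^2\sum_e\theta_e\xi_e\Bigr].
$$

Under $E^t$ the coordinates $(\xi_e,\xi_e')$ are independent. Write $\|\cdot\|$ for the $L^2$ norm under this law, and $\Pi_v$ for conditional expectation given the coordinates in $B_v$. For centered $h$, and for centered $h_v$ depending only on those coordinates,
$$
\sum_vw_v\|\Pi_vh\|^2\le K\|h\|^2,\qquad \Bigl\|\sum_vh_v\Bigr\|^2\le K\sum_v\frac{\|h_v\|^2}{w_v}. \tag{9}
$$
The first inequality holds because each nonconstant Hoeffding component of $h$ is retained by projections of total weight at most $K$. The second follows from the first and Cauchy–Schwarz, since $\|h\|^2=\sum_vE^t[h_v\Pi_vh]$ for $h=\sum_vh_v$.

Let $L_u$ and $L_{uv}$ be the sums of $\theta_e(\xi_e+\xi_e'-2E^t\xi_e)$ over $B_u$ and over $B_u\cap B_v$. Let $q_u,q_{uv}$ be their variances, and let $b_u,b_{uv}$ be the sums of $\theta_e^2$ over the same sets. Uniformly in $t$,
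$$
q_u\le2b_u\le2,\quad q_{uv}\le2b_{uv},\quad E^tL_u^4\le Cb_u^2,\quad \sum_uw_ub_u\le K,\quad \sum_{u,v}w_uw_vb_{uv}\le K^2 .
$$
The product $F_uF_v$ depends only on the coordinates in $B_u\cup B_v$. Hence
$$
\frac{d^2}{dt^2}E^t[F_uF_v]=E^t\Bigl[F_uF_v\bigl\{(L_u+L_v-L_{uv})^2-(q_u+q_v-q_{uv})\bigr\}\Bigr].
$$
Summing over $u$ and $v$ gives
$$
\begin{aligned}
\psi''(t)={}&2E^t\Bigl[F\sum_uF_u(L_u^2-q_u)\Bigr]+2\Bigl\|\sum_uF_uL_u\Bigr\|^2\\
&-4\sum_{u,v}E^t[F_uL_uF_vL_{uv}]+\sum_{u,v}E^t[F_uF_v(L_{uv}^2+q_{uv})].
\end{aligned}
$$

Both $F_uL_u$ and $F_u(L_u^2-q_u)$ change sign when $\xi$ and $\xi'$ are exchanged, so they are centered. Since $|F_u|\le2w_u$, the second inequality in (9) bounds the first term by $CK\sqrt{\psi(t)}$ and the second by $CK^2$. The fourth is at most $C\sum_{u,v} w_uw_vb_{uv}\le CK^2$. In the third, $F_vL_{uv}$ depends only on the coordinates in $B_v$. Its absolute value is therefore at most
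$$
\begin{aligned}
C\sum_{u,v}\|\Pi_v(F_uL_u)\|\,w_vb_{uv}^{1/2}
&\le C\Bigl(\sum_{u,v}\frac{w_v}{w_u}\|\Pi_v(F_uL_u)\|^2\Bigr)^{1/2}\Bigl(\sum_{u,v}w_uw_vb_{uv}\Bigr)^{1/2}\\
&\le C\Bigl(K\sum_uw_ub_u\Bigr)^{1/2}K\le CK^2 .
\end{aligned}
$$
Thus $\psi''\le C_0(K\sqrt\psi+K^2)$ on the whole line, for an absolute constant $C_0$.

Put $A=C_0(K\sqrt{\psi(0)}+K^2)$. If $\psi'(0)\neq0$, we may suppose $\psi'(0)=-\gamma<0$ by reversing $t$. As long as $\psi'$ remains negative, $\psi\le\psi(0)$ and so $\psi''\le A$. It follows that $\psi'(t)\le-\gamma+At$ on $[0,\gamma/A]$. Therefore
$$
0\le\psi(\gamma/A)\le\psi(0)-\gamma^2/(2A).
$$
Hence $\gamma^2\le2A\psi(0)$, which is the claim. ∎

**Lemma 4 (Transfer to permutations).** *For every $j$,*
$$
(n-j)\,\mathcal E_j(\tilde S_j^2)\le C\bigl(K\,E_j|\tilde S_j|^3+K^2E_j\tilde S_j^2\bigr).
$$

*Proof.* Condition on $\mathcal F_j$ and drop the subscript $j$. Put $f=\tilde S^2$ and $W=\sum_{e\text{ free}}m_e^{-2}\sum_i\partial_ef(i)^2$. By (3), $W$ is the quantity to be bounded.

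Independently of $\pi$, pair the free positions of each stratum uniformly at random, leaving one out if their number is odd. Call this pairing $\mathcal D$. Each free pair belongs to $\mathcal D$ with probability between $1/m_e$ and $2/m_e$. Let $\mathcal G$ record $\mathcal D$, the unordered occupants of each of its pairs, and the occupants of the unpaired positions. Given $\mathcal G$, the orders within the pairs are described by independent uniform signs $\xi_e$.

For $e=\{l,l'\}$, put $\zeta_e=\partial_ef(\pi(l))-\partial_ef(\pi(l'))$. This changes sign when the two occupants are exchanged. So for $e\in\mathcal D$ we have $\zeta_e=\theta_e\xi_e$, where $\theta_e$ is $\mathcal G$-measurable. By (2),
$$
E[f\zeta_e]=\frac1{m_e}\sum_i\partial_ef(i)^2,\qquad E\zeta_e^2\le\frac4{m_e}\sum_i\partial_ef(i)^2 .
$$
With $L=\sum_{e\in\mathcal D}\zeta_e$, it follows that $W\le E[fL]$ and $E|\theta|^2\le8W$.

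Let $R=E[\tilde S\mid\mathcal G]$ and $\Gamma=E[SL\mid\mathcal G]$. Since $E[L\mid\mathcal G]=0$,
$$
W\le E[(\tilde S-R)^2L]+2E[R\Gamma]. \tag{10}
$$
By (1), Lemma 3 applies conditionally on $\mathcal G$, with $2K$ in place of $K$ and with $s^2\le E[\tilde S^2\mid\mathcal G]$. By Cauchy–Schwarz and Jensen's inequality, the first term in (10) is at most
$$
C\sqrt W\,\bigl(KE|\tilde S|^3+K^2E\tilde S^2\bigr)^{1/2}.
$$

For the second term, write $\Gamma=\sum_v\Gamma_v$ with $\Gamma_v=E[X_vL\mid\mathcal G]$. Only pairs meeting $\mathcal A_v$ contribute to $\Gamma_v$. Hence
$$
\Gamma_v^2\le w_v^2\sum_{e\in\mathcal D:\,v\in\mathcal V_e}\theta_e^2,\qquad\text{and so}\qquad \sum_v\frac{\Gamma_v^2}{w_v}\le2K|\theta|^2 .
$$
Given $\mathcal D$, the variable $\Gamma_v$ depends only on the occupants of $\mathcal A_v$ and of the positions paired with its members. For these enlarged input sets, $K$ at most doubles. Applying (5) to the design on the free positions gives
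$$
E\operatorname{Var}(\Gamma\mid\mathcal D)\le8K^2E|\theta|^2\le64K^2W .
$$
Also $E[R\mid\mathcal D]=0$, so $|E[R\Gamma]|\le8K(W\,E\tilde S^2)^{1/2}$. Substitute both bounds in (10) and solve for $W$. ∎

**Lemma 5 (Remaining variance).** $E\tilde S_j^2\le\rho_j\sigma^2$, *where* $\rho_j=\min\{1,4r(n-j)/n\}$.

*Proof.* Let $n_e$ be the size of the stratum containing $e$, and put $\mathcal Lf=\sum_e(f-f^e)/n_e$, summing over all pairs. This operator is self-adjoint and commutes with all stratum-preserving permutations of the positions. The functions of the occupants of a set $\mathcal A$ are exactly those invariant under the permutations that fix $\mathcal A$ pointwise, so $\mathcal L$ preserves this space.

On that space only pairs meeting $\mathcal A$ contribute, so $E[f\mathcal Lf]\le2|\mathcal A|Ef^2$. Thus $S-ES$ lies in the span of eigenfunctions with eigenvalue at most $2r$, and
$$
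\sum_e\frac{E(S-S^e)^2}{n_e}=2E[S\mathcal LS]\le4r\sigma^2 .
$$

If stratum $h$ has $m$ free positions at time $j$, a given pair in it is free with probability $m(m-1)/\{n_h(n_h-1)\}\le m^2/n_h^2$. Since $Em=n_h(n-j)/n$,
$$
E\bigl[\mathbf 1\{e\text{ free}\}/m_e\bigr]\le\frac{n-j}{n\,n_e}.
$$
By (2) and Jensen's inequality, $m_e^{-1}\sum_i\partial_eS(i)^2\le E_j(S-S^e)^2$. The set of free positions is independent of $\pi$, so (3) now gives $E\mathcal E_j(S)\le4r\sigma^2/n$. Sum this over the times $j,\dots,n-1$, and note that $E\tilde S_j^2\le\sigma^2$ in any case. ∎

### A.4 Proof of Theorem 1

By (4), $\sum_jE(\Delta_jS)^4\le16K^2\sigma^2$. The same quantity bounds $E(Q-\sum_j\mathcal E_j(S))^2$, since this difference is a sum of martingale differences. By the Heyde–Brown inequality, the Kolmogorov distance in the theorem is at most
$$
C\Bigl(\frac{\operatorname{Var}Q+K^2\sigma^2}{\sigma^4}\Bigr)^{1/5}. \tag{11}
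$$
Lemma 2 and $\sigma^2\le2K\nu$ give the bound involving $K^3\nu/\sigma^4$.

For the other bound, put $\varepsilon=K\log(2r)/\sigma$ and $y^2=\operatorname{Var}Q/\sigma^4$ with $y\ge0$. We may assume $\varepsilon\le1$. Burkholder's inequality gives $E\tilde S_j^4\le C\,EQ^2=C\sigma^4(1+y^2)$. With Lemma 5 and Cauchy–Schwarz,
$$
E|\tilde S_j|^3\le C\rho_j^{1/2}\sigma^3(1+y).
$$
Splitting the sum at $n-j=n/(4r)$ shows that $\sum_j\rho_j^{1/2}/(n-j)\le3+\log(4r)$. By (7) and Lemma 4,
$$
y^2\le C\log(2r)\Bigl\{\frac K\sigma(1+y)+\frac{K^2}{\sigma^2}\Bigr\}\le C\varepsilon(1+y).
$$
Hence $y^2\le C\varepsilon$. Since also $K^2/\sigma^2\le C\varepsilon$, (11) completes the proof. ∎

### A.5 Variance estimation

In this subsection there is one stratum, $w=1/(\eta N)$, $K=kw$, and constants may depend on $\eta$. Put $f_v=c_v(Y_v-EY_v)$ and $a_v=|\mathcal A_v|$. Then $|f_v|\le w$ and $\sum_va_v\le kN$.

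**Lemma 6 (Disjoint inputs).** *Suppose $r\le n/4$. There are vectors $\lambda_v\in\mathbb R^n$ with $|\lambda_v|^2\le2w^2a_v/n$ and $|\sum_v\lambda_v|^2=\Lambda$ such that, whenever $\mathcal A_u\cap\mathcal A_v=\emptyset$,*
$$
\bigl|E[f_uf_v]+\langle\lambda_u,\lambda_v\rangle\bigr|\le2w^2a_ua_v/n^2 .
$$

*Proof.* Given the sets $\pi(\mathcal A_u)$ and $\pi(\mathcal A_v)$, the arrangements within them are independent. So we may replace $f_v$ by its conditional expectation $\bar f_v$ given the set $\pi(\mathcal A_v)$, and similarly for $u$.

Identify a set of units with its indicator vector $x$. For $a\le n/2$, the functions on $a$-subsets split into orthogonal spaces of degrees $q=0,\dots,a$. The space of degree $q$ is spanned by the products $\chi(x)=\prod_{s=1}^q(x_{i_s}-x_{i_s'})$ with $2q$ distinct indices (Filmus 2016).

Write $a=a_u$, $b=a_v$, and $(b)_q=b(b-1)\cdots(b-q+1)$. Then
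$$
E\bigl[\chi(\pi(\mathcal A_v))\mid\pi(\mathcal A_u)\bigr]=(-1)^q\frac{(b)_q}{(n-a)_q}\,\chi(\pi(\mathcal A_u)).
$$
Indeed, both sides vanish unless $\pi(\mathcal A_u)$ contains exactly one of $i_s,i_s'$ for every $s$. In that case $\chi(\pi(\mathcal A_v))$ is nonzero exactly when $\pi(\mathcal A_v)$ contains the other $q$ indices, and every factor then changes sign.

The adjoint operator satisfies the same formula with $a$ and $b$ exchanged. So components of different degrees are uncorrelated. For $q\ge2$, the correlation between components of degree $q$ is at most
$$
\Bigl\{\frac{(a)_q(b)_q}{(n-a)_q(n-b)_q}\Bigr\}^{1/2}\le\frac{ab}{(n-a)(n-b)}\le\frac{2ab}{n^2}
$$
in absolute value. Together these degrees contribute at most $2w^2ab/n^2$ to $|E[f_uf_v]|$.

The degree-one part of $\bar f_v$ is $\sum_{i\in\pi(\mathcal A_v)}\alpha_v(i)$ for some $\alpha_v$ with $\sum_i\alpha_v(i)=0$. Put $\lambda_v=a_v\alpha_v/\sqrt{n(n-1)}$. Direct calculation shows that this part has variance $|\lambda_v|^2(n-a_v)/a_v$, which is at most $w^2$. It also shows that two such parts have covariance $-\langle\lambda_u,\lambda_v\rangle$. Finally,
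$$
E[f_v\mid i\in\pi(\mathcal A_v)]-E[f_v\mid i\notin\pi(\mathcal A_v)]=\frac n{n-1}\alpha_v(i).
$$
Hence $\sum_va_v\alpha_v(i)=(n-1)\delta_i/n$, and $|\sum_v\lambda_v|^2=\Lambda$. ∎

*Proof of Theorem 2.* Let $\tilde V=\sum_{u\sim v}f_uf_v$. Unrelated positions have disjoint input sets, and $E\tilde V=\sigma^2-\sum_{u\not\sim v}E[f_uf_v]$. By Lemma 6,
$$
|E\tilde V-\sigma^2-\Lambda|\le d\sum_v|\lambda_v|^2+2\Bigl(\frac wn\sum_va_v\Bigr)^2\le C\frac{kd}{N^2}.
$$
The same lemma gives $\Lambda\le N\sum_v|\lambda_v|^2\le Ck/n$.

By (5), $E(\sum_{v\sim u}f_v)^2\le2Kdw$. Apply (6) with $B_{uv}=\mathbf 1\{u\sim v\}$, sum over $j$ and take expectations. This yields
$$
\operatorname{Var}\tilde V\le16K\cdot Nw\cdot2Kdw+8K^2Ndw^2\le C\frac{k^2d}{N^3}.
$$

It remains to account for the estimated means. Put $\epsilon_z=\bar Y_z-\mu(z)$. There are at most $1/\eta$ classes, and $E\epsilon_z^2\le Ck/N$ by (5). We have
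$$
\hat V-\tilde V=-2\sum_z\epsilon_z\sum_v\Bigl(\sum_{u\in\mathcal C_z,\,u\sim v}c_u\Bigr)f_v+\sum_{u\sim v}c_uc_v\,\epsilon_{z(u)}\epsilon_{z(v)} .
$$
The coefficients in parentheses are at most $dw$ in absolute value. By (5), each sum over $v$ in the first term has second moment at most $C(d/N)^2k/N$. Also $\sum_{u\sim v}|c_uc_v|\le Cd/N$. Hence $E|\hat V-\tilde V|\le Ckd/N^2$. Since $d\le N$, the three estimates prove the theorem. ∎

*Proof of Corollary 1.* Since $\sigma^2\le Ck/N$, the hypothesis forces $d/N\to0$, so eventually $r\le n/4$. Since $k\le d$, it also gives $K^3\nu/\sigma^4\to0$. By Theorem 1, $(\hat\tau-\tau)/\sigma$ is asymptotically standard normal. By Theorem 2, $\hat V/(\sigma^2+\Lambda)\to1$ in probability. Both claims now follow from $0\le\Lambda\le Ck/n$. ∎

### A.6 Proof of Theorem 3

*Part (a).* In the block schedule every history is simple, and its leaves are the whole block. So $k=d=M^T$. The blocks cover at least $N/4$ positions in each arm, and (5) gives the upper bound.

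For the lower bound, put
$$
\ell=M^{T-1},\qquad \gamma=\tfrac12\min\{1,\sqrt{M^T/N}\},\qquad p_0=\frac1{4\ell},\qquad p_1=(1+\gamma)p_0 .
$$
For $p\in\{p_0,p_1\}$, mark each $M$-subset of the population independently with probability $p$. Set all control outcomes to zero. Set a treated outcome to one if some first-round group in the history is marked, and to zero otherwise.

A simple history contains $\ell$ disjoint first-round groups. The prior mean of $\tau_T$ is therefore $g(p)=1-(1-p)^\ell$, and
$$
g(p_1)-g(p_0)\ge\gamma p_0\ell(1-\ell p_1)\ge\gamma/8 .
$$
By symmetry, one mark changes $\tau_T$ by at most $\ell/\binom nM$. Since $\binom nM\ge n(n-1)/M$, the Efron–Stein inequality bounds the prior variance of $\tau_T$ by
$$
\frac{p\ell^2}{\binom nM}\le\frac{M^T}{n(n-1)}\le\frac{4\gamma^2}{n-1}.
$$

The data are determined by the design's own randomness and the marks of at most $N/M$ distinct first-round groups. Even if these groups are chosen adaptively, their marks are independent Bernoulli variables. The Kullback–Leibler divergence between the two laws of the data is thus at most
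$$
\frac NM\cdot\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac{N\gamma^2}{3M^T}\le\frac1{12}.
$$
By Le Cam's two-point bound, any estimator has root mean squared error at least $c'\gamma$ for $g(p)$ under one of the two priors, where $c'>0$ is absolute. By the triangle inequality, its root mean squared error for $\tau_T$ under that prior is at least $(c'-2/\sqrt{n-1})\gamma$. The worst-case risk is at least the average risk, so (a) follows for a large enough $n_0$.

*Part (b).* A first-round group reaches at most $M^T$ positions by round $T$. Every input set is a union of at most $M^{T-1}$ first-round groups. Hence $k\le M^T$ and $d\le M^{2T-1}$.

Trace a history backward from round $T$. It is simple exactly when, for each $t$, the $M^{T-t}$ positions reached so far lie in distinct round-$t$ groups. Those positions are independent of the round-$t$ partition. By a union bound, a history fails to be simple with probability at most
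$$
\sum_{t=1}^T\binom{M^{T-t}}2\frac{M-1}{N/2-1}\le\frac{3M^{2T-1}}N .
$$
Markov's inequality gives the claim about the fraction of simple histories.

If $T\ge2$, the first round alone shows that a history is simple with probability at most
$$
\prod_{s=0}^{\ell-1}\Bigl(1-\frac{s(M-1)}{N/2}\Bigr)_+\le\exp\Bigl\{-\frac{(M-1)\ell(\ell-1)}N\Bigr\}\le\exp\Bigl\{-\frac{M^{2T-1}}{4N}\Bigr\}.
$$
When $M^{2T-1}\ge8N\log N$, with probability at least $1-1/N$ no history is simple. Compare the table of potential outcomes that is identically zero with the table that equals one exactly on treated simple histories. They produce the same data on this event, while $\tau_T$ is zero for the first and one for the second. ∎
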